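# A short proof of Chern flatness for two-step solvmanifolds of constant holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Guo proved that if an invariant Hermitian metric on a compact two-step solvmanifold has constant Chern holomorphic sectional curvature, then it is Chern flat and the derived algebra is $J$-invariant. We give a short, self-contained proof that uses no adapted frames or structure constants. It also gives a new result: the same conclusion holds on every two-step solvable Lie group, unimodular or not, when the holomorphic sectional curvature is only assumed to be nonnegative.

## 1. Introduction

A *Hermitian Lie algebra* is a finite-dimensional real Lie algebra $\mathfrak g\neq0$ with an inner product $\langle\cdot,\cdot\rangle$ and an orthogonal map $J$ such that $J^2=-I$ and

$$[Jx,Jy]-[x,y]=J\big([Jx,y]+[x,Jy]\big). \tag{1}$$

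These data define a left-invariant Hermitian structure on any Lie group $G$ with Lie algebra $\mathfrak g$. Let $\nabla$ be its Chern connection and $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ its curvature. The holomorphic sectional curvature is

$$H(x)=\frac{\langle R(x,Jx)Jx,x\rangle}{|x|^4}=\frac{R_{X\bar XX\bar X}}{|X|^4},\qquad X=x-iJx\ne0.$$

We call $\mathfrak g$ *two-step solvable* if $\mathfrak g'=[\mathfrak g,\mathfrak g]$ is abelian, possibly zero. We call it *unimodular* if $\operatorname{tr}\operatorname{ad}_x=0$ for all $x$.

**Theorem 1** (Guan–Guo [GG]). *Let $\mathfrak g$ be a unimodular two-step solvable Hermitian Lie algebra with constant $H$. Then*

$$J\mathfrak g'=\mathfrak g',\qquad H\equiv0,\qquad R=0.$$

*In particular, this holds for every compact quotient $\Gamma\backslash G$ of a two-step solvable Lie group by a discrete subgroup, equipped with a left-invariant Hermitian structure with constant $H$.*

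The last sentence is [GG, Theorem 1.1]. It follows from the first assertion because a Lie group with a cocompact discrete subgroup is unimodular [M, Lemma 6.2].

**Previous work.** Li and Zheng [LZ] proved that constant $H$ implies Chern flatness on complex nilmanifolds. Huang and Zheng [HZ] proved this for solvable $\mathfrak g$ with $J\mathfrak g'=\mathfrak g'$, using Salamon's structure theorem for nilpotent Lie algebras with a complex structure and a double induction.

The only proof of Theorem 1 that we know is the one in [GG]. It excludes $J\mathfrak g'\ne\mathfrak g'$ by separate arguments for three Freibert–Swann types: pure type I, pure type III and mixed type. The mixed type takes five lemmas, based on block-matrix computations in non-unitary frames. Flatness is then quoted from [HZ].

**What is new.** We prove the following theorem directly.

**Theorem 2.** *Let $\mathfrak g$ be a two-step solvable Hermitian Lie algebra with $H\ge0$. Then $J\mathfrak g'=\mathfrak g'$ and $R=0$.*

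This assumes neither unimodularity nor constancy of $H$, and to our knowledge it is new. Theorem 1 follows in a few lines, because unimodularity supplies one direction in which $H\geq0$.

Two observations replace the analysis by types.

1. In any Hermitian Lie algebra with $H\ge0$, the map $\operatorname{ad}_w$ commutes with $J$ whenever $w\perp\mathfrak g'+J\mathfrak g'$.
2. In the two-step case it follows that a natural commutative algebra structure on $\mathfrak g'/(\mathfrak g'\cap J\mathfrak g')$ has a unit. If the unit is nonzero, it gives an explicit vector with $H<0$.

Flatness then follows because a positive semidefinite commutator is zero. We use no result of [GG], [HZ] or [LZ].

**Sources of ideas.** The sign of $H$ on $(\mathfrak g'+J\mathfrak g')^\perp$ and the summation over a basis in Lemma 3 occur in special cases in [HZ, §3] and [GG, §§3, 5]. Identity (6) below is a special case of a trace formula of Fusi and Gentili [FG, §2]. Taking the second variation at an extremum of $H$ is a classical device of Berger. The product $[Jx,y]$ comes from the theory of abelian complex structures [ABD] and is also central in [GG]. The final deduction of Theorem 1 follows [AO, Lemma 2.6] and [GG, Lemma 2.1 and §3]. We prove everything we need from these sources.

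## 2. The curvature formula

All adjoints and traces are taken over $\mathbb R$. We use two textbook facts about the Chern connection. It is the unique connection that preserves the metric and $J$ and whose torsion $T$ has no $(1,1)$-part, that is, $T(x,Jx)=0$ for all $x$. Its curvature satisfies $R(Jx,Jy)=R(x,y)$.

On a Hermitian Lie algebra define

$$B_xy=\tfrac12\big([x,y]+J[Jx,y]\big).$$

Each $B_x$ takes values in $\mathfrak g'+J\mathfrak g'$, and

$$B_xJ=JB_x,\qquad B_{Jx}=-JB_x,\qquad [x,Jx]=2JB_xx. \tag{2}$$

The first identity is (1), and the other two are immediate from the definition.

On left-invariant vector fields, the Chern connection is given by

$$\nabla_x=B_x-B_x^*,\qquad\text{so that}\qquad \nabla_{Jx}=-J(B_x+B_x^*).$$

Indeed, these operators are skew-symmetric and commute with $J$, and

$$T(x,Jx)=\nabla_xJx-\nabla_{Jx}x-[x,Jx]=2JB_xx-[x,Jx]=0.$$

Put $z=B_xx$. Then

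$$R(x,Jx)=[\nabla_x,\nabla_{Jx}]-2\nabla_{Jz}=-2JK_x,\qquad K_x:=[B_x,B_x^*]-B_z-B_z^*. \tag{3}$$

Hence $H(x)=2Q(x)/|x|^4$, where

$$Q(x):=\langle K_xx,x\rangle=|B_x^*x|^2-|z|^2-2\langle B_zx,x\rangle,\qquad z=B_xx. \tag{4}$$

## 3. Two lemmas

Write

$$\mathfrak a=\mathfrak g',\qquad \mathfrak h=\mathfrak a\cap J\mathfrak a,\qquad W=(\mathfrak a+J\mathfrak a)^\perp.$$

The spaces $\mathfrak h$ and $W$ are $J$-invariant. Since $B_x$ takes values in $W^\perp$,

$$B_x^*W=0\qquad\text{for all }x\in\mathfrak g. \tag{5}$$

**Lemma 3.** *In any Hermitian Lie algebra with $H\ge0$, we have $B_xW=0$ for all $x$, and $[W,\mathfrak g]\subset\mathfrak h$.*

*Proof.* Fix $w\in W$. By (4) and (5), $0\le Q(w)=-|B_ww|^2$. Thus $B_ww=0$, and $[w,Jw]=0$ by (2).

Put $P=B_w$ and $Nx=B_xw$. We show that $N=0$. By (2), $P$ commutes with $J$, while $N$ is *antilinear*, meaning that it anticommutes with $J$. An antilinear map has trace zero, since $J$ conjugates it to its negative.

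Every endomorphism $S$ is the sum of a map commuting with $J$ and its antilinear part $\frac12(S+JSJ)$. By the definition of $B$, the antilinear part of $\operatorname{ad}_y$ is $x\mapsto-B_xy$. So $\operatorname{ad}_w$ and $\operatorname{ad}_{Jw}$ have antilinear parts $-N$ and $-JN$. In particular, $[J,\operatorname{ad}_w]=-2JN$. Since $[w,Jw]=0$,

$$0=\operatorname{tr}\big(J[\operatorname{ad}_w,\operatorname{ad}_{Jw}]\big)
=\operatorname{tr}\big([J,\operatorname{ad}_w]\operatorname{ad}_{Jw}\big)
=2\operatorname{tr}(JNJN)=2\operatorname{tr}(N^2). \tag{6}$$

Now let $v=w+tx$ with $x\in\mathfrak g$ and $t\in\mathbb R$, and let $z=B_vv$. Using (5) and $B_ww=0$, we find

$$
\begin{aligned}
B_v^*v&=tP^*x+O(t^2),\\
z&=t(P+N)x+O(t^2),\\
\langle B_zv,v\rangle&=t\langle B_zv,x\rangle=t^2\langle N(P+N)x,x\rangle+O(t^3).
\end{aligned}
$$

Dividing $Q(v)\ge0$ by $t^2$ and letting $t\to0$ gives

$$|P^*x|^2-|(P+N)x|^2-2\langle N(P+N)x,x\rangle\ge0.$$

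Sum this over an orthonormal basis of $\mathfrak g$. The terms $\operatorname{tr}(PP^*)$ and $\operatorname{tr}(P^*P)$ cancel. The maps $P^*N$ and $NP$ are antilinear, hence traceless, and $\operatorname{tr}(N^2)=0$ by (6). What remains is $-\operatorname{tr}(N^*N)\ge0$, so $N=0$.

Thus $B_xw=0$ for all $x$, and $\operatorname{ad}_w$ commutes with $J$. The image of $\operatorname{ad}_w$ is therefore a $J$-invariant subspace of $\mathfrak a$, so it lies in $\mathfrak h$. ∎

From now on $\mathfrak a$ is abelian. For $x,y\in\mathfrak a$ put $x\circ y=[Jx,y]\in\mathfrak a$. Then (1) becomes

$$[Jx,Jy]=J(x\circ y-y\circ x)\qquad(x,y\in\mathfrak a). \tag{7}$$

The left side lies in $\mathfrak a$ and the right side in $J\mathfrak a$, so both lie in $\mathfrak h$.

**Lemma 4.** *The product $\circ$ makes $A=\mathfrak a/\mathfrak h$ a commutative associative algebra.*

*Proof.* We have $\mathfrak h\circ\mathfrak a=0$, because $J\mathfrak h\subset\mathfrak a$. By (7), $x\circ y\equiv y\circ x \pmod{\mathfrak h}$. So $\circ$ descends to a commutative product on $A$.

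The operators $L_x=\operatorname{ad}_{Jx}|_{\mathfrak a}$ of left multiplication commute with each other, since $[L_x,L_y]=\operatorname{ad}_{[Jx,Jy]}|_{\mathfrak a}=0$. Hence $(pq)r=r(pq)=p(rq)=p(qr)$ for all $p,q,r\in A$. ∎

## 4. Proof of Theorem 2

**Step 1: $A$ has a unit.** We have $\mathfrak g=\mathfrak a+J\mathfrak a+W$. Here $[\mathfrak a,\mathfrak a]=0$, while $[J\mathfrak a,J\mathfrak a]\subset\mathfrak h$ by (7) and $[W,\mathfrak g]\subset\mathfrak h$ by Lemma 3. Therefore

$$\mathfrak a=[\mathfrak g,\mathfrak g]=[J\mathfrak a,\mathfrak a]+\mathfrak h,$$

which says that $A^2=A$.

The usual determinant trick now gives $\varepsilon\in A$ with $\varepsilon p=p$ for all $p\in A$. Namely, take a basis $p_i$ of $A$ and write $p_i=\sum_jm_{ij}p_j$ with $m_{ij}\in A$. In the commutative ring $\mathbb R1\oplus A$, the element $\det(\delta_{ij}-m_{ij})$ has the form $1-\varepsilon$ with $\varepsilon\in A$, and it annihilates every $p_i$ by Cramer's rule. (If $A=0$, take $\varepsilon=0$.)

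**Step 2: $J\mathfrak a=\mathfrak a$.** Each $B_x$ commutes with $J$ and vanishes on $W$, so it is determined by its restriction to $\mathfrak a$. For $u,y\in\mathfrak a$, the definition of $B$ gives

$$2B_{Ju}y=u\circ y. \tag{8}$$

In particular, since $\mathfrak h\circ\mathfrak a=0$ and $J\mathfrak h=\mathfrak h$,

$$B_u=0\qquad\text{for all }u\in\mathfrak h. \tag{9}$$

Let $e\in\mathfrak a$ be the representative of $\varepsilon$ orthogonal to $\mathfrak h$, and put $x=2Je$. Let $\pi$ be the orthogonal projection onto $\mathfrak a+J\mathfrak a$. Then

$$B_xy\equiv\pi y\pmod{\mathfrak h}\qquad\text{for all }y\in\mathfrak g.$$

This holds on $\mathfrak a$ by (8), hence on $J\mathfrak a$, and both sides vanish on $W$.

Since $x\perp\mathfrak h$ and $\pi x=x$, we get $\langle B_xy,x\rangle=\langle y,x\rangle$ for all $y$. That is, $B_x^*x=x$. Also $z=B_xx\equiv x\pmod{\mathfrak h}$, so $B_z=B_x$ by (9). Formula (4) gives

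$$0\le Q(x)=|x|^2-|z|^2-2|x|^2\le-|x|^2.$$

Thus $x=0$, so $\varepsilon=0$ and $A=\varepsilon A=0$. Hence $\mathfrak a=\mathfrak h$ is $J$-invariant.

**Step 3: $R=0$.** Now $\mathfrak g=\mathfrak h\oplus W$, and every $B_x$ takes values in $\mathfrak h$. For $w\in W$ and $u\in\mathfrak h$, (3) and (9) give

$$K_{w+u}=K_w=[B_w,B_w^*].$$

This operator is symmetric, and it vanishes on $W$ by (5) and Lemma 3. Therefore

$$\langle K_wu,u\rangle=Q(w+u)\ge0\qquad\text{for all }u\in\mathfrak h.$$

So $K_w$ is positive semidefinite. As a commutator it has trace zero, so $K_w=0$.

By (3), $R(x,Jx)=0$ for all $x\in\mathfrak g$. The bilinear map $(x,y)\mapsto R(x,Jy)$ is symmetric, because $R(Jx,Jy)=R(x,y)$. Polarization gives $R=0$. ∎

## 5. Proof of Theorem 1

It suffices to find $x\ne0$ with $[x,Jx]=0$. For then $B_xx=0$ by (2), and $Q(x)=|B_x^*x|^2\ge0$ by (4). The constant $H$ is thus nonnegative, and Theorem 2 gives $J\mathfrak g'=\mathfrak g'$ and $R=0$, hence $H\equiv0$.

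If $\mathfrak a=0$, any nonzero $x$ will do. If $\mathfrak h\neq0$, any nonzero $x\in\mathfrak h$ will do.

Otherwise $\mathfrak a=A\ne0$ is a commutative associative algebra by Lemma 4. For $y\in\mathfrak a$, the map $\operatorname{ad}_{Jy}$ takes values in $\mathfrak a$, so unimodularity gives

$$\operatorname{tr}L_y=\operatorname{tr}\operatorname{ad}_{Jy}=0.$$

Fix $y\ne0$ in $\mathfrak a$. Then $\operatorname{tr}(L_y^k)=\operatorname{tr}L_{y^k}=0$ for all $k\ge1$. So $L_y$ is nilpotent, and $y^{k+1}=L_y^ky=0$ for large $k$. The last nonzero power $x$ of $y$ satisfies $[Jx,x]=x\circ x=0$. ∎

**Remark.** Unimodularity is used only to exclude a negative constant, and it is needed for that. The Lie algebra with orthonormal basis $e,Je$ and $[Je,e]=e$ gives the hyperbolic plane. There $x=2Je$ has $B_x=I$, and (4) gives $Q(x)=-8$ and $H\equiv-1$. This example is the model for Step 2.
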